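\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Dual complex of log Fano pairs in arbitrary characteristic]
{Dual complex of weak log Fano pairs in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{abstract}
We show that every dlt blow-up and every log resolution of a non-klt weak log Fano pair has a contractible dual complex, in all dimensions and all characteristics. Bigness can be replaced by a condition on numerical dimensions. On a log resolution, the contraction can be made equivariant for finite groups and Galois groups. The proof uses neither the minimal model program nor weak factorization.
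\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the dual complex of a pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef. This complex records the intersections among the divisors of non-positive log discrepancy on a good birational model of $X$. Its behavior under the minimal model program (MMP) was described in \cite{dFKX17}, and \cite{KX16} applied this description to log Calabi--Yau pairs and Fano contractions.

Nakamura \cite[Theorem 1.1]{Nak19} proved in characteristic zero that the dual complex of any dlt blow-up is contractible when $-(K_X+\Delta)$ is nef and big. In characteristic $p$, he obtained this for threefolds with $p>5$ and for one suitably chosen dlt blow-up \cite[Theorem 1.2]{Nak19}. Our first result removes the restrictions on the dimension, the characteristic and the model.

\begin{thm}[{$=$ Theorem \ref{thm:nefbig}}]\label{thm:main1}
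Let $(X,\Delta)$ be a projective log pair over an algebraically closed field of any characteristic. Suppose that $(X,\Delta)$ is not klt and that $-(K_X+\Delta)$ is nef and big. Let $g:Y\to X$ be any dlt blow-up or any log resolution, and write $K_Y+\Delta_Y=g^*(K_X+\Delta)$. Then $\cD(\Delta_Y^{\ge1})$ is contractible.
\end{thm}

\noindent
We use the term dlt blow-up as in \cite{Nak19}, and we put no upper bound on the coefficients of $\Delta$. Klt pairs are excluded only because their dual complex is empty. Theorem \ref{thm:main1} is a special case of the following result, in which $\nu$ denotes the numerical dimension.

\begin{thm}[{$=$ Theorem \ref{thm:nef}}]\label{thm:main2}
Let $(X,\Delta)$ be a projective log pair over an algebraically closed field of any characteristic, with $N=-(K_X+\Delta)$ nef. Suppose that
\begin{itemize}
\item[(i)] $(X,\Delta)$ is not log canonical, or
\item[(ii)] $(X,\Delta)$ is log canonical and $\nu(N|_Z)<\nu(N)$ for some log canonical center $Z$.
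\end{itemize}
Then $\cD(\Delta_Y^{\ge1})$ is contractible for any dlt blow-up and any log resolution $Y\to X$.
\end{thm}

\noindent
In particular, a non-empty dual complex of dimension at least $\dim X-\nu(N)$ is contractible. This bound is sharp (Example \ref{ex:sharp}).

In characteristic zero, case (i) is due to Filipazzi and Svaldi \cite[Theorem 1.7]{FS23}. Case (ii) is close to their analysis of non-collapsible complexes in the proof of \cite[Theorem 1.6]{FS23}. See \cite{Bur26} for recent collapsing theorems over $\mathbb C$. In positive characteristic, connectedness of the non-klt locus is studied for threefolds with $p>5$ in \cite{NT20,FW24}. All of these works rest on the MMP.

On a log resolution our contraction is equivariant (Theorem \ref{thm:snc}). As an application, we find a geometrically irreducible subvariety in the non-klt locus over any perfect field (Theorem \ref{thm:point}).

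The proof follows the plan of \cite{dFKX17,Nak19}, where one runs an MMP whose extremal rays are positive on the boundary and checks that each step is a collapse. We replace this MMP by convex geometry on one fixed smooth model. To a stratum $W$ we attach the closed cone $\cE_W$ spanned by the effective divisors not containing $W$. We then follow a general half-line of divisor classes and discard $W$ when the half-line leaves $\cE_W$. An extension theorem (Proposition \ref{prop:division}) shows that the strata are discarded in collapsible pairs. Its proof combines Siu's induction with an auxiliary ample divisor \cite{Siu98,Pau07} and the lifting of sections by the trace of Frobenius \cite{Sch14,Pat14}.

We do not prove that dlt blow-ups or log resolutions exist in positive characteristic and dimension at least four. The theorems apply to every such model that does exist, with no further assumption on resolution of singularities. For threefolds, log resolutions exist in every characteristic \cite{CP}. We also do not extend the vanishing theorem for Witt vector cohomology in \cite{Nak19}.

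\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item The ground field $k$ is algebraically closed, of characteristic $p\ge0$. Our general reference is \cite{Kol13}.

\item In a \textit{log pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is any effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. For a birational morphism $g:Y\to X$ we write $K_Y+\Delta_Y=g^*(K_X+\Delta)$. The part of $\Delta$ with coefficients at least one is $\Delta^{\ge1}$. Lowering those coefficients to one turns $\Delta$ into $\Delta^{\wedge1}$.

\item An \textit{snc model} of $(X,\Delta)$ is a projective birational morphism $Y\to X$ such that $Y$ is smooth and $\Supp\Delta_Y$ has simple normal crossings (snc). Log resolutions are taken to be projective, so they are snc models.

\item As in \cite[Definitions 2.1 and 2.4]{Nak19}, a pair is \textit{dlt} if its coefficients are at most one and it has a log resolution all of whose exceptional divisors have positive log discrepancy. A \textit{dlt blow-up} is a projective birational morphism $Y\to X$ which extracts only divisors of non-positive log discrepancy and for which $(Y,\Delta_Y^{\wedge1})$ is $\Q$-factorial and dlt.

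\item For a nef class $N$ on a projective variety $Z$, the number $\nu(N)$ is the largest $j$ with $N^j\cdot H^{\dim Z-j}>0$, where $H$ is ample. It is unchanged by pullback under a surjective morphism of projective varieties.

\item We carry along a group $G=G_0\times\mathrm{Gal}(k/k_0)$. Here $k_0$ is a perfect field with algebraic closure $k$ over which the given pair and its model are defined, and $G_0$ is a finite group acting on them over $k_0$. ``Invariant'' and ``equivariant'' refer to $G$. Every divisor has a finite orbit, so we can average over $G$. For Theorems \ref{thm:main1} and \ref{thm:main2} one takes $G$ trivial.
\end{itemize}

\subsection{Results on positivity}
We use the following standard facts on a smooth projective variety $Y$.
\begin{itemize}
\item[(P1)] (Fujita vanishing \cite{Fuj83}.) For a coherent sheaf $\mathcal F$ and an ample divisor $A$, there is $m_0$ such that $H^i(Y,\mathcal F(mA+P))=0$ for all $i>0$, $m\ge m_0$ and nef divisors $P$.

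\item[(P2)] (\cite[Theorem 1.8.5]{Laz04}.) If $A$ is very ample and $H^i(Y,L-iA)=0$ for all $i>0$, then $H^0(A)^{\otimes b}\otimes H^0(L)\to H^0(bA+L)$ is surjective for all $b\ge0$.

\item[(P3)] Let $p=0$. Let $R$ be a smooth prime divisor and $C\ge0$ a $\Q$-divisor not containing $R$. If $L$ is a divisor with $L-(K_Y+R+C)$ ample, then every section of $\cO_R(L)\otimes\mathcal J(R,C|_R)$ extends to $Y$. This is Kawamata--Viehweg vanishing for $K_{Y'}+\lceil\mu^*(L-K_Y-R-C)\rceil$ on a log resolution $\mu:Y'\to Y$ (cf.\ \cite[Section 9.5.A]{Laz04}).
\end{itemize}

\begin{lem}\label{lem:neg}
Let $g:Y\to X$ be a birational morphism of normal projective varieties with $Y$ smooth, and let $H$ be an ample divisor on $Y$. There is an effective divisor $H^-$ with the following property. Suppose that $M$ is an effective $\R$-divisor with $M\equiv g^*P+E+tH$, where $P$ is $\R$-Cartier, $E$ is $g$-exceptional and $t\ge0$. Then $M+tH^-\ge E$.
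\end{lem}
\begin{proof}
The pullback of an ample divisor is big, so we can choose an effective $H^-\sim g^*L-H$ with $L$ ample on $X$. Then $M+tH^--E$ is numerically $g$-trivial and has effective push-forward. It is effective by the negativity lemma, which holds in any characteristic (\cite[Lemma 3.39]{KM98}, \cite[2.3]{Bir16}).
\end{proof}

\subsection{Dual complexes}
An \textit{snc pair} $(Y,D)$ is a smooth projective variety with a reduced snc divisor. Its \textit{strata} are the connected components of the intersections of components of $D$. We count $Y$ itself as a stratum. For a stratum $W$, we write $D_W$ for the sum of the components containing $W$. The dual complex $\cD(D)$ has one $(r-1)$-simplex for each stratum of codimension $r\ge1$, and $Y$ corresponds to the empty simplex.

For an snc model we put $\cD(\Delta_Y^{\ge1})=\cD(\Supp\Delta_Y^{\ge1})$. For a dlt blow-up, $\cD(\Delta_Y^{\ge1})$ is the dual complex of $\Supp\Delta_Y^{\ge1}$ on the snc locus of $(Y,\Delta_Y^{\wedge1})$. Its cells correspond to the log canonical centers of $(Y,\Delta_Y^{\wedge1})$. It equals $\cD(\widetilde D)$, where $\widetilde D$ is the strict transform of $\Supp\Delta_Y^{\ge1}$ on a log resolution as in the definition of dlt. In the cases treated in \cite{Nak19}, this is the complex used there.

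A \textit{toroidal modification} $\pi:(Y',D')\to(Y,D)$ is a sequence of blow-ups along invariant disjoint unions of proper strata, the divisor being replaced at each step by its reduced preimage. The following properties are checked in local coordinates (cf.\ \cite[9]{dFKX17}).
\begin{itemize}
\item $(Y',D')$ is an snc pair and $K_{Y'}+D'=\pi^*(K_Y+D)$.
\item Each stratum $W'$ maps onto a stratum. The complex $\cD(D')$ is an equivariant subdivision of $\cD(D)$, and the open cell of $W'$ lies in that of $\pi(W')$.
\item If $B$ has no component in common with $D$ and $D+B$ has snc support, then $\pi^*B$ is the strict transform of $B$ and $D'+\pi^*B$ has snc support.
\end{itemize}

\begin{defi}
An snc pair $(Y,D)$ is \textit{simplicial} if every non-empty intersection of components of $D$ is connected, and distinct components in the same $G$-orbit are disjoint.
\end{defi}

Blowing up the strict transforms of all proper strata, in order of increasing dimension, induces the barycentric subdivision of $\cD(D)$. We call this the \textit{barycentric modification}. The resulting pair is simplicial.

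The next lemma is a form of tropical compactification \cite{Tev07}. We give a proof in order to keep track of $G$.

\begin{lem}\label{lem:toroidal}
Let $(Y,D)$ be an snc pair and $Q$ an effective $\R$-divisor. There is a toroidal modification $\pi:(Y',D')\to(Y,D)$, with $(Y',D')$ simplicial, such that $\pi^*Q=F+Q'$, where $F\ge0$ is supported on $D'$ and $Q'\ge0$ contains no stratum.
\end{lem}
\begin{proof}
Such a decomposition persists under further toroidal modifications, so we can make $(Y',D')$ simplicial at the end. We may also assume that $(Y,D)$ is simplicial. Then the sums $D_1,\dots,D_r$ over the orbits of components are smooth invariant divisors.

Let $W$ be a stratum and $f$ a local equation of a component of $Q$. In the completion of $\cO_{Y,W}$ we can write $f=\sum_{a\in\Lambda}u_ax^a$. Here the $x_i$ are equations of the $D_i$ containing $W$, the set $\Lambda\subset\mathbb Z_{\ge0}^r$ is finite, and the $u_a$ are units. As $W$ and $f$ vary, the differences $a-a'$ with $a,a'\in\Lambda$ give finitely many integral linear forms $\ell$ on $\R^r$.

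By star subdivisions of two-dimensional cones, we can subdivide $\R^r_{\ge0}$ so that none of these forms changes sign on any cone (cf.\ \cite{DP85}). Indeed, fix $\ell$. Among the two-dimensional cones with primitive generators satisfying $\ell(e)>0>\ell(e')$, choose one with $\ell(e)-\ell(e')$ maximal, and insert the ray $e+e'$. Every new cone of this kind has a smaller difference, so the process stops.

Each subdivision corresponds to blowing up the intersection, possibly empty, of two smooth invariant divisors. Let $\pi$ be the composition. A stratum $W'$ with image $W$ contains a stratum with image $W$ and of the same dimension as $W$. Hence it suffices to treat the case $\dim W'=\dim W$. At the generic point of such a $W'$, the $x^a$ with $a\in\Lambda$ are, up to units, distinct monomials in the equations of $D'$. These monomials are totally ordered by divisibility. Therefore $f$ is a unit times a monomial there.
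\end{proof}

\begin{defi}
An effective $\R$-divisor $B$ is \textit{admissible} for $(Y,D)$ if it contains no stratum and, for every stratum $W$, the pair $(W,B|_W)$ is klt when $p=0$ and strongly $F$-regular when $p>0$.
\end{defi}

Both conditions hold for snc boundaries with coefficients less than one, and both are stable under adding a small multiple of an effective divisor (see \cite{KM98,HW02,SS10}). Thus $B\ge0$ is admissible if $\lfloor B\rfloor=0$, $B$ has no component in common with $D$, and $D+B$ has snc support. If $B$ is admissible and $Q\ge0$ contains no stratum, then $B+\delta Q$ is admissible for small $\delta>0$.

\section{Collapsing of dual complexes}
Throughout this section, $(Y,D)$ is an snc pair and $B$ is admissible. We consider the open convex cone
\[
\Omega=\{\beta\in N^1(Y)_\R\mid \beta-t(K_Y+D+B)\text{ is ample for some }t>0\}.
\]
For a stratum $W$, let $\cE_W\subset N^1(Y)_\R$ be the closed convex cone spanned by the effective divisors not containing $W$. It contains the nef cone. Each of its interior points is the class of an effective $\R$-divisor not containing $W$. If $W'\subset W$, then $\cE_{W'}\subset\cE_W$. The cone $\cE_Y$ is the pseudo-effective cone.

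\subsection{Extension of sections from a stratum}
We fix a stratum $W$ and a component $S$ of $D$ not containing $W$. The divisor $S|_W$ may be zero.

Given a divisor $A$ on $Y$, we call an integral divisor $M$ on $Y$ \textit{$A$-extendable} if
\begin{itemize}
\item $W\not\subset\Supp M$ and $M|_W\ge0$, and
\item every section of $\cO_W(M+A)$ vanishing along $M|_W$ extends to $Y$.
\end{itemize}
The divisor $M$ itself need not be effective. The point of the next lemma is that $A$ does not depend on $M$.

\begin{lem}\label{lem:step}
Suppose that $B$ is a $\Q$-divisor, with denominators prime to $p$ if $p>0$. There is a very ample divisor $A$ on $Y$ with the following properties.
\begin{enumerate}
\item Every effective divisor not containing $W$ is $A$-extendable.
\item Suppose that $M$ is $A$-extendable, that $M|_W\ge S|_W$, and that $M+A-t(K_Y+D+B)$ is ample for some rational $t\ge1$. Then $M-S$ is $A$-extendable.
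\end{enumerate}
\end{lem}
\begin{proof}
Property (1) holds once $H^0(Y,A)\to H^0(W,A)$ is surjective, which we assume. Property (2) is trivial for $W=Y$, so let $W\ne Y$. Put $D^\circ=D-D_W-S$.

\medskip\noindent
\textbf{STEP 1.} We choose $A$ when $p>0$.

Put $\Gamma=(S+D^\circ+B)|_W$, so that $(K_Y+D+B)|_W=K_W+\Gamma$. Take $q_0=p^e>1$ with $(q_0-1)B$ integral. The trace of Frobenius gives a map
\[
\phi:\mathrm{Fr}^e_*\cO_W((1-q_0)(K_W+\Gamma))\to\cO_W .
\]
We claim that $\phi$ is surjective. Let $x\in W$ be a closed point and $Z$ the smallest stratum containing $x$. Let $f$ be an equation of $(q_0-1)B|_W$ at $x$, and let $x_1,\dots,x_r$ be equations of the components of $(S+D^\circ)|_W$ through $x$. Surjectivity at $x$ means that
\[
(x_1\cdots x_r)^{q_0-1}f\notin\mathfrak m_{W,x}^{[q_0]}.
\]
This is equivalent to $f|_Z\notin\mathfrak m_{Z,x}^{[q_0]}$, which holds because $(Z,B|_Z)$ is strongly $F$-regular.

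By (P1), we can take $A$ so positive that $A|_W-K_W-\Gamma$ is nef and $H^1(W,(\ker\phi)(A+P))=0$ for every nef divisor $P$ on $W$. For a power $q\ge1$ of $q_0$, put
\[
A_q=A|_W+(q-1)(A|_W-K_W-\Gamma).
\]
Twisting $\phi$ by $A_q$ gives a surjection $H^0(A_{q_0q})\to H^0(A_q)$. Composing these maps, we obtain:
\begin{itemize}
\item[$(*)$] For every power $q$ of $q_0$ and every $a\in H^0(W,A)$, we have $a=\Tr(u)$ for some $u\in H^0(W,K_W+q(A-K_W))$ vanishing along $(q-1)\Gamma$.
\end{itemize}

\medskip\noindent
\textbf{STEP 2.} We prove (2) when $p>0$.

Put $L=M-S+A-K_Y-D_W$. The trace of Frobenius commutes with the residue along $W$. Indeed, in local coordinates $z$, both traces send $z^i\,d\log z$ to $z^{i/q}\,d\log z$ if $q$ divides the exponent $i$, and to zero otherwise. Hence the restriction maps to $W$ intertwine
\begin{align*}
\Tr&:H^0(Y,K_Y+D_W+qL)\to H^0(Y,M-S+A),\\
\Tr&:H^0(W,K_W+qL)\to H^0(W,M-S+A).
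\end{align*}
Let $v$ be the canonical section of the effective divisor $(M-S)|_W$. We must extend $va$ for each $a\in H^0(W,A)$. With $u$ as in $(*)$, we have $va=\Tr(v^qu)$. It therefore suffices to extend $v^qu$ for one large $q$.

Put $b=q-\lceil q/t\rceil$, so that $0\le b\le q-1$. Then
\[
K_Y+D_W+qL=b(M+A)+(q-1)(D^\circ+B)+L_q,
\]
where
\[
L_q=\lceil q/t\rceil(M+A)-(q-1)(K_Y+D+B)-S .
\]
The class of $L_q$ differs from $\frac qt\bigl(M+A-t(K_Y+D+B)\bigr)$ by a bounded amount. By (P1) and (P2), for large $q$ the maps
\begin{gather*}
H^0(Y,L_q)\to H^0(W,L_q),\\
H^0(W,A)^{\otimes b}\otimes H^0(W,L_q)\to H^0(W,bA+L_q)
\end{gather*}
are surjective. The section $v^qu$ vanishes along
\begin{align*}
q(M-S)|_W+(q-1)\Gamma&=(M-S)|_W+(q-1)(M+D^\circ+B)|_W\\
&\ge bM|_W+(q-1)(D^\circ+B)|_W .
\end{align*}
Let $w$ and $z$ be the canonical sections of $M|_W$ and $(q-1)(D^\circ+B)|_W$. It follows that $v^qu$ is a sum of products
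\[
(wa_1)\cdots(wa_b)\,z\,h,\qquad a_i\in H^0(W,A),\quad h\in H^0(W,L_q).
\]
Each $wa_i$ extends because $M$ is $A$-extendable, and $z$ and $h$ extend as well. Hence $v^qu$ extends.

\medskip\noindent
\textbf{STEP 3.} We prove (2) when $p=0$.

Take a general member $A'$ of the linear system of $A|_W$, and take $\widetilde M\in|M+A|$ with $\widetilde M|_W=M|_W+A'$. Put $\lambda=1-1/t$ and $C=(1-\epsilon)D^\circ+B+\lambda\widetilde M$ for a small rational $\epsilon>0$. Then
\[
M-S+A\sim_\Q K_Y+D_W+C+H,
\]
where $H=\frac1t(M+A)-(K_Y+D+B)+\epsilon D^\circ$ is ample. Moreover,
\[
C|_W\le(M-S)|_W+\Xi,\qquad \Xi=((1-\epsilon)D^\circ+\lambda S+B)|_W+\lambda A'.
\]
The pair $(W,\Xi)$ is klt. This follows from the admissibility of $B$, inversion of adjunction applied successively along the strata, and Bertini's theorem.

Let $\pi:Y'\to Y$ be the blow-up of $W$, let $R=\pi^{-1}(W)$, and write $\pi^*(K_Y+D_W)=K_{Y'}+R+D''$. The divisor $D''$ is $\pi$-ample. For small rational $\eta>0$, put $C'=(1-\eta)D''+\pi^*C$. Then
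\[
\pi^*(M-S+A)-(K_{Y'}+R+C')\sim_\Q\pi^*H+\eta D''
\]
is ample. Locally over $W$, the pair $(R,D''|_R)$ is the product of $W$ with a projective space and its coordinate hyperplanes. Hence $(R,(1-\eta)D''|_R+\pi^*\Xi)$ is klt, and
\[
\mathcal J(R,C'|_R)\supset\cO_R\bigl(-\pi^*((M-S)|_W)\bigr).
\]
The required sections now extend by (P3).
\end{proof}

\begin{prop}\label{prop:division}
Let $M$ be an effective $\Q$-divisor not containing $W$, and let $c\in\Q_{\ge0}$. Suppose that $M|_W\ge cS|_W$ and that $M$ and $M-cS$ lie in $\Omega$. Then $M-cS\in\cE_Z$ for every stratum $Z\subset W$ not contained in the support of $(M-cS)|_W$.
\end{prop}
\begin{proof}
Increasing the non-zero coefficients of $B$ slightly preserves admissibility and the two conditions involving $\Omega$. So we may assume that Lemma \ref{lem:step} applies, and we take $A$ as there. Choose rational $t_0,t_1>0$ such that
\[
M-t_0(K_Y+D+B)\quad\text{and}\quad M-cS-t_1(K_Y+D+B)
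\]
are ample. Let $m$ be a positive integer such that $mM$ and $mc$ are integral and $mt_0,mt_1\ge1$.

For an integer $0\le j<mc$, we have $(mM-jS)|_W\ge S|_W$. By convexity, $mM-jS+A-t(K_Y+D+B)$ is ample for some rational $t$ between $mt_0$ and $mt_1$. Starting from $mM$ and applying Lemma \ref{lem:step} repeatedly, we find that $m(M-cS)$ is $A$-extendable. Since $A$ is base point free, $m(M-cS)+A$ has a section which does not vanish on $Z$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{The cones of adjacent strata}

\begin{lem}\label{lem:exchange}
Suppose that $(Y,D)$ is simplicial. Let $W$ be a stratum, $S$ a component of $D$ not containing $W$, and $\beta\in\Omega$. Put $W'=W\cap S$.
\begin{enumerate}
\item If $\beta\in\cE_W$ and $\beta-tS\notin\cE_W$ for all $t>0$, then $W'\ne\emptyset$ and $\beta\in\cE_{W'}$.
\item If $W'\ne\emptyset$, $\beta\in\cE_{W'}$, and $\beta$ is an interior point of $\cE_W$, then $\beta-tS\in\cE_{W'}$ for some $t>0$.
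\end{enumerate}
\end{lem}
\begin{proof}
Note that $W'$ is empty or a prime divisor on $W$.

We prove (1). Take effective $\Q$-divisors $M_i$ not containing $W$ whose classes tend to $\beta$. Let $c_i$ be the multiplicity of $M_i|_W$ along $W'$, with $c_i=\infty$ if $W'=\emptyset$. Let $c>0$ be rational and so small that $\beta-cS\in\Omega$.

Suppose that $c_i\ge c$ for infinitely many $i$. For all large such $i$, Proposition \ref{prop:division} with $Z=W$ gives $M_i-cS\in\cE_W$. In the limit $\beta-cS\in\cE_W$, which is excluded. Hence $W'\ne\emptyset$ and $c_i\to0$. Proposition \ref{prop:division} with $Z=W'$ now gives $M_i-c_iS\in\cE_{W'}$ for large $i$. Therefore $\beta\in\cE_{W'}$.

We prove (2). Take a rational $c>0$ with $\beta-cS\in\Omega\cap\cE_W$. Then $\beta$ is a limit of $\Q$-divisors $M_i'\ge cS$ not containing $W$. It is also a limit of effective $\Q$-divisors $M_i''$ not containing $W'$. Choose a rational convex combination $M_i$ of $M'_i$ and $M''_i$ such that $M_i|_W$ has multiplicity exactly $c$ along $W'$. By Proposition \ref{prop:division}, we have $M_i-cS\in\cE_{W'}$ for large $i$. Hence $\beta-cS\in\cE_{W'}$.
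\end{proof}

\subsection{Collapsing theorem}
The next theorem takes over the role which \cite[19]{dFKX17} and the MMP play in \cite{Nak19}.

\begin{thm}\label{thm:collapse}
Suppose that $(Y,D)$ is simplicial. Let $\theta\in N^1(Y)_\R$ be an invariant class such that
\begin{itemize}
\item[(a)] $\theta-(K_Y+D+B)$ is nef, and
\item[(b)] there is an invariant $\R$-divisor $F\ge0$ supported on $D$ with $\theta+F\in\cE_W$ for every stratum $W$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item If $\theta$ is pseudo-effective, then $\cD(D)$ collapses equivariantly onto the subcomplex of the strata $W$ with $\theta\in\cE_W$.
\item If $\theta$ is not pseudo-effective, then $\cD(D)$ collapses equivariantly to a vertex.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{STEP 1.} We filter the dual complex.

Let $\mathcal A\subset N^1(Y)_\R^G$ be the non-empty open cone of invariant ample classes. For $H\in\mathcal A$, put
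\[
s_W(H)=\sup\{s\ge0\mid H+s\theta\in\cE_W\}>0 .
\]
If $\theta\in\cE_W$, then $s_W=\infty$ everywhere. Otherwise $s_W$ is finite, concave and homogeneous of degree one.

The finite functions $s_W$ are continuous, so the boundary of each closed set $\{s_W=s_{W'}\}$ is nowhere dense. Hence there is an open ball in $\mathcal A$ on which any two of these functions are either identical or nowhere equal. Concave functions are differentiable almost everywhere. We fix a point $H$ of this ball at which all of them are differentiable.

If $W'\subset W$, then $s_{W'}\le s_W$. Thus the strata with $s_W(H)\ge s$ form an invariant subcomplex $\cD_{\ge s}$, and we define $\cD_{>s}$ in the same way. Fix a finite number $s$ such that
\[
\cC=\{W\mid s_W(H)=s\}
\]
is non-empty. We shall show that $\cD_{\ge s}$ collapses equivariantly onto $\cD_{>s}$ if $Y\notin\cC$, and to a vertex if $Y\in\cC$. The theorem follows by taking these values of $s$ in increasing order.

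\medskip\noindent
\textbf{STEP 2.} We choose an orbit of components of $D$.

Put $\beta=H+s\theta$. By (a), we have $\beta\in\Omega$. By the choice of $H$, the differential $\gamma$ of $s_W$ at $H$ is the same for all $W\in\cC$.

We have $s_W(H+t\theta)=s-t$ for small $t$, so $\gamma(\theta)=-1$. Homogeneity gives $\gamma(H)=s$, so $\gamma(\beta)=0$. If $W\in\cC$ and $\alpha\in\cE_W$ is invariant, then $s_W(H+t\alpha)\ge s$ for small $t>0$, so $\gamma(\alpha)\ge0$. Applying this to $\alpha=\theta+F$ gives $\gamma(F)\ge1$.

Hence some orbit $\{S_1,\dots,S_r\}$ of components of $D$ satisfies $\gamma(S_1+\dots+S_r)>0$. Consequently,
\begin{equation}\label{eq:exit}
\beta-t(S_1+\dots+S_r)\notin\cE_W\qquad\text{for all }t>0\text{ and }W\in\cC .
\end{equation}
Recall that the $S_i$ are pairwise disjoint.

\medskip\noindent
\textbf{STEP 3.} We arrange the members of $\cC$ in pairs.

We say that $S_i$ \textit{blocks} $W\in\cC$ if $\beta-tS_i\notin\cE_W$ for all $t>0$. This notion has three properties.
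\begin{itemize}
\item Every $W\in\cC$ is blocked by some $S_i$. This follows from \eqref{eq:exit}, since $\cE_W$ is convex and contains $\beta$.
\item If $S_i$ blocks $W$, then it blocks every member of $\cC$ contained in $W$.
\item If $S_i$ blocks $W$, then $W\cap S_i$ is non-empty and belongs to $\cC$. This is trivial when $W\subset S_i$, and follows from Lemma \ref{lem:exchange} (1) otherwise.
\end{itemize}
Suppose that $S_i$ blocks $W$ and that $W\cap S_j\in\cC$. Then $S_i$ blocks $W\cap S_j$, so $W\cap S_j\cap S_i\ne\emptyset$, and hence $j=i$. Therefore each $W\in\cC$ has exactly one index $i=i(W)$ with $W\cap S_i\in\cC$, and this $S_i$ blocks $W$.

Now let $W'\in\cC$ be contained in $S_i$, so that $S_i$ blocks $W'$. Write $W'=W\cap S_i$, where $W$ is the intersection of the other components containing $W'$. Suppose that $s_W(H)>s$. Since $H$ is an interior point of $\cE_W$, so is $\beta$. Lemma \ref{lem:exchange} (2) then contradicts the fact that $S_i$ blocks $W'$. Hence $W\in\cC$.

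Let $\cC_0$ be the set of members of $\cC$ contained in none of the $S_i$. We have shown that $W\mapsto W\cap S_{i(W)}$ is a bijection $\cC_0\to\cC\setminus\cC_0$. It is equivariant because $i(W)$ is unique.

\medskip\noindent
\textbf{STEP 4.} We collapse the pairs.

For a simplex $\sigma$ of $\cC_0$, let $\sigma^+$ be its partner. It is obtained from $\sigma$ by adding one of the vertices $S_i$. We remove the pairs $(\sigma,\sigma^+)$ with $\sigma\ne\emptyset$ in order of decreasing dimension.

Let $\sigma$ have maximal dimension among the remaining simplices of $\cC_0$, and let $\tau\supsetneq\sigma$ be a remaining simplex of $\cD_{\ge s}$. Then $\tau$ belongs to $\cC\setminus\cC_0$. So $\tau=\sigma_1^+$ for a remaining simplex $\sigma_1\supset\sigma$ of $\cC_0$, and maximality gives $\sigma_1=\sigma$. Thus $\sigma$ is a free face of $\sigma^+$. All the pairs of a given dimension can be collapsed simultaneously, and this is equivariant.

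If $Y\notin\cC$, what remains is $\cD_{>s}$. If $Y\in\cC$, then $\cD_{>s}$ is empty, and what remains is the vertex $S_{i(Y)}$.
\end{proof}

\section{Dual complex of pairs with nef anti-log canonical divisor}

\subsection{Dual complex of snc models}

\begin{thm}\label{thm:snc}
Let $(X,\Delta)$ be a projective log pair such that $N=-(K_X+\Delta)$ is nef and condition {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main2} holds. Let $g:Y\to X$ be an equivariant snc model. Then a subdivision of $\cD(\Delta_Y^{\ge1})$ collapses equivariantly to a point.
\end{thm}

\begin{proof}
Put $n=\dim X$ and $D=\Supp\Delta_Y^{\ge1}$. We denote the pullbacks of $N$ by the same letter. Write
\[
\Delta_Y=D+F_0+B-E,
\]
where $F_0\ge0$ is supported on $D$, $B$ is the part with coefficients in $(0,1)$, and $-E$ is the negative part. Then $B$ is admissible. The divisor $E$ is $g$-exceptional and contains no stratum of $D$. We have
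\[
K_Y+D+B+N\equiv E-F_0 .
\]
By the formula for discrepancies of snc pairs \cite[Section 2.1]{Kol13}, $F_0\ne0$ in case (i). In case (ii), $F_0=0$ and $Z$ is the image of a proper stratum.

A toroidal modification $\pi$ replaces $D,F_0,B,E$ by $D',\pi^*F_0,\pi^*B,\pi^*E$. After the barycentric modification, we may therefore assume that $(Y,D)$ is simplicial. In case (ii) we may also assume that $Z$ is the image of a component of $D$.

\medskip\noindent
\textbf{STEP 1.} We prove a degree bound and treat case (i).

Let $H$ be an ample divisor on $Y$. Take $H^-$ as in Lemma \ref{lem:neg}, and put $d=(H+H^-)\cdot H^{n-1}$. For $t\ge0$ and $F\ge0$ supported on $D$, we claim that
\begin{equation}\label{eq:degree}
E+tH-F\text{ is pseudo-effective}\quad\Longrightarrow\quad F\cdot H^{n-1}\le td .
\end{equation}
Indeed, for $t'>t$ there is an effective $M\equiv E+t'H-F$. Lemma \ref{lem:neg} gives $M+F+t'H^-\ge E$. Since $E$ and $F$ have no common component, $M+t'H^--E$ is effective. Its class is $t'(H+H^-)-F$, so $F\cdot H^{n-1}\le t'd$. Letting $t'\to t$ proves the claim.

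In case (i), \eqref{eq:degree} with $t=0$ shows that $\theta=E-F_0$ is not pseudo-effective. We conclude by Theorem \ref{thm:collapse} (2) with $F=F_0$.

\medskip\noindent
\textbf{STEP 2.} In case (ii), we construct a divisor of high multiplicity along $D$.

Let $S$ be the sum over the orbit of a component of $D$ with image $Z$. Then $S$ is smooth, and $N$ has numerical dimension less than $\nu(N)$ on each of its components. Choose $H$ invariant with $H$ and $H+S$ very ample, and fix an integer $j>d$. We claim that $\rho N+H-jS$ is big for $\rho\gg0$.

Let $L$ be an ample $\Q$-divisor and $m$ a sufficiently divisible positive integer. The restriction sequences give
\begin{align*}
h^0(m(L-jS))&\ge h^0(mL)-\sum_{i=0}^{mj-1}h^0(S,mL-iS)\\
&\ge h^0(mL)-mj\,h^0(S,m(L+jH)),
\end{align*}
because $mjH+iS$ is very ample for $0\le i<mj$. Hence
\[
\mathrm{vol}(L-jS)\ge L^n-nj\,(L+jH)^{n-1}\cdot S .
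\]
By continuity of the volume, this holds for all ample real classes $L$. Take $L=\rho N+H$. As a polynomial in $\rho$, the first term on the right has degree $\nu(N)$ and positive leading coefficient, while the second has smaller degree. This proves the claim.

Fix such a $\rho>0$. After averaging, we obtain an invariant $\R$-divisor $Q\equiv\rho N+H$ with $Q\ge jS$.

\medskip\noindent
\textbf{STEP 3.} We finish case (ii).

Take $\pi:(Y',D')\to(Y,D)$ and $\pi^*Q=F+Q'$ as in Lemma \ref{lem:toroidal}. The divisor $F$ is invariant and $\pi_*F\ge jS$. Choose $0<\delta<1/\rho$ such that $B'=\pi^*B+\delta Q'$ is admissible, and put
\[
\theta=K_{Y'}+D'+B'+(1-\delta\rho)N\equiv\pi^*E+\delta\pi^*H-\delta F .
\]
Condition (a) of Theorem \ref{thm:collapse} is clear. Condition (b) holds with the divisor $\delta F$, because $\pi^*E$ contains no stratum and $\pi^*H$ is nef.

The push-forward of $\theta$ is $E+\delta H-\delta\pi_*F$. Since $\pi_*F\cdot H^{n-1}\ge j>d$, it is not pseudo-effective by \eqref{eq:degree}. Hence $\theta$ is not pseudo-effective either. By Theorem \ref{thm:collapse} (2), $\cD(D')$ collapses equivariantly to a vertex.
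\end{proof}

\subsection{Dual complex of dlt blow-ups}
The following comparison is proved in \cite[Lemma 2.11]{Nak19} in the cases where the MMP is available. We deduce it from Theorem \ref{thm:collapse} (1).

\begin{prop}\label{prop:dlt}
Let $Y\to X$ be a dlt blow-up of a projective log pair $(X,\Delta)$. Let $h:V\to Y$ be a log resolution of $(Y,\Delta_Y^{\wedge1})$ whose exceptional divisors have positive log discrepancy for this pair. Then $\cD(\Delta_V^{\ge1})$ deformation retracts onto $\cD(\Delta_Y^{\ge1})$.
\end{prop}
\begin{proof}
The composition $V\to X$ is an snc model. Write $\Delta_V=D+F_0+B-E$ as in the proof of Theorem \ref{thm:snc}. Let $\widetilde D\le D$ be the strict transform of $\Supp\Delta_Y^{\ge1}$, so that $\cD(\Delta_Y^{\ge1})=\cD(\widetilde D)$.

Define $\Theta$ by $K_V+\Theta=h^*(K_Y+\Delta_Y^{\wedge1})$, and put $E_1=D+B-\Theta$. Since $\Delta_Y\ge0$, the divisor $E_1$ is $h$-exceptional. We have $\Theta\le\Delta_V$, and the $h$-exceptional coefficients of $\Theta$ are less than one. Hence $E_1$ is effective and contains every component of $D-\widetilde D$. As $h$ is a log resolution, a stratum of $D$ is a stratum of $\widetilde D$ exactly when it is not contained in $\Supp E_1$.

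Choose an ample divisor $L$ on $Y$ such that $P_0=K_Y+\Delta_Y+L$ and $P_1=K_Y+\Delta_Y^{\wedge1}+L$ are ample. Let $\pi:(V',D')\to(V,D)$ be the barycentric modification, and put
\[
\theta=K_{V'}+D'+\pi^*B+\pi^*h^*L .
\]
Then
\[
\theta\equiv\pi^*(h^*P_0+E-F_0)\equiv\pi^*(h^*P_1+E_1).
\]
Condition (a) of Theorem \ref{thm:collapse} holds by definition. The first expression gives condition (b) with the divisor $\pi^*F_0$. The second shows that $\theta$ is pseudo-effective, and that $\theta\in\cE_W$ for every stratum $W\not\subset\Supp\pi^*E_1$.

Conversely, suppose that $\theta\in\cE_W$, and let $H$ be ample on $V'$. For $t>0$, the class $\theta+tH$ is represented by an effective $M$ not containing $W$. Lemma \ref{lem:neg} for $V'\to Y$ gives $M\ge\pi^*E_1-tH^-$. Taking $t$ small, we see that $W\not\subset\Supp\pi^*E_1$.

Thus the subcomplex in Theorem \ref{thm:collapse} (1) is the barycentric subdivision of $\cD(\widetilde D)$, and the assertion follows.
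\end{proof}

\begin{thm}\label{thm:nef}
Let $(X,\Delta)$ be a projective log pair such that $-(K_X+\Delta)$ is nef and condition {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main2} holds. Then $\cD(\Delta_Y^{\ge1})$ is contractible for any dlt blow-up and any snc model $Y\to X$.
\end{thm}
\begin{proof}
Combine Theorem \ref{thm:snc} and Proposition \ref{prop:dlt}, with $G$ trivial.
\end{proof}

\begin{thm}\label{thm:nefbig}
Let $(X,\Delta)$ be a projective log pair which is not klt, with $N=-(K_X+\Delta)$ nef. Let $Y\to X$ be a dlt blow-up or an snc model. If
\[
\dim\cD(\Delta_Y^{\ge1})\ge\dim X-\nu(N),
\]
then $\cD(\Delta_Y^{\ge1})$ is contractible. In particular, it is contractible if $N$ is big.
\end{thm}
\begin{proof}
By Theorem \ref{thm:nef}, we may assume that $(X,\Delta)$ is log canonical. The complex is non-empty. A cell of maximal dimension gives a log canonical center $Z$ with $\dim Z\le\nu(N)-1$, so condition (ii) holds. If $N$ is big, then $\nu(N)=\dim X$ and the inequality is automatic.
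\end{proof}

\begin{ex}\label{ex:sharp}
\begin{enumerate}
\item Let $0\le\nu<n$ and $X=\mathbb P^{n-\nu}\times\mathbb P^\nu$. Let $\Delta$ be the pullback of the sum of the coordinate hyperplanes of the first factor. Then $N$ is nef of numerical dimension $\nu$, and $\cD(\Delta)$ is a sphere of dimension $n-\nu-1$. So the bound in Theorem \ref{thm:nefbig} cannot be lowered.

\item Let $\Delta$ be the sum of two distinct fibers on the Hirzebruch surface $\mathbb F_1$. Then $N$ is big and $\cD(\Delta)$ consists of two points. So nefness cannot be dropped.
\end{enumerate}
\end{ex}

\subsection{Rational points on the non-klt locus}
Equivariance gives a counterpart, over general perfect fields, of the existence statement in \cite[Theorem 1.4]{Nak19}. In characteristic zero, results of this kind go back to Koll\'ar \cite{Kol07}.

\begin{thm}\label{thm:point}
Let $(X,\Delta)$ be a geometrically connected projective log pair over a perfect field $k_0$, with a log resolution over $k_0$. Suppose that its base change to $\overline{k_0}$ satisfies the assumptions of Theorem \ref{thm:main2}. Then $\mathrm{Nklt}(X,\Delta)$ contains a geometrically irreducible $k_0$-subvariety. In particular, it has a $k_0$-point if $k_0$ is pseudo-algebraically closed.
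\end{thm}
\begin{proof}
By Theorem \ref{thm:snc}, the Galois group fixes a point of the geometric dual complex. The open cell containing this point corresponds to an invariant stratum. The image of this stratum is an invariant irreducible closed subset of the non-klt locus, and it descends to $k_0$.
\end{proof}

\end{document}
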